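\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Minimax detection and localization of multiple change points in high dimensional regression via screening and projection}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how well the number and the locations of change points can be estimated in an $s$-sparse, $p$-dimensional multiphase regression. Both problems are governed by one function, $\cI=\cE^2/(\cE+pe^{-\cE/s})$, of the energy $\cE$ of a change. If the changes are a fraction $l$ of the sample apart, their number can be recovered when $\cI\gtrsim\log(1/l)$, and the probability of missing a location by $r$ decays as $\exp(-r\cI/l)$. Our upper and lower bounds differ only by a constant factor in $\cE$. This holds for all jump sizes once the segments contain $Cs\log(ep/s)$ observations, and in two further regimes with shorter segments. In particular, dimension free localization is possible exactly when $\cE\gtrsim s\log(ep/s)$, and below this level there is a slower rate that extends down to the detection boundary. The upper bound is attained in polynomial time, for subgaussian designs with unknown covariance, by a procedure whose only input is a significance level.
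\end{abstract}

\noindent{\bf Keywords: Multiple change points, Multiphase regression, High dimensional regression, Minimax rates, Phase transition.}

\section{Introduction}

Sparse linear models are commonly fitted to data with more predictors than observations. When the data are heterogeneous, the coefficients may switch value along an observed variable, and the switching points are then of interest in their own right. For shifts in a mean, much is known about the limits of this problem. Verzelen et al.\ (2023) settled detection and localization in one dimension. Liu et al.\ (2021) and Pilliat et al.\ (2023) found the detection boundaries in high dimension, and the latter ask for the localization rates above the boundary.

We study these questions in the regression model
\begin{equation}\label{model}
y_i=\sum_{j=1}^{N+1}x_i^T\beta_{(j-1)}{\bf 1}[\tau_{j-1}<w_i\le\tau_j]+\vep_i,\qquad i=1,\dots,n.
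\end{equation}
Here $N\ge0$, $-\infty=\tau_0<\dots<\tau_{N+1}=\infty$, and the vectors $\beta_{(j)}\in\mathbb R^p$ are $s$-sparse. Distances are measured by $d(\tau,\tau')=|\Phi(\tau)-\Phi(\tau')|$, where $\Phi$ is the distribution function of $w_i$. The $j$th change has size and spacing
\[
\xi_j=\|\beta_{(j)}-\beta_{(j-1)}\|>0,\qquad l_j=d(\tau_{j-1},\tau_j)\wedge d(\tau_j,\tau_{j+1}).
\]
With noise variance $\sigma^2$, its energy is $\cE_j=nl_j(1\wedge\xi_j^2/\sigma^2)$. For short segments this definition is modified in (\ref{energy}).

Following Lee et al.\ (2016) and Leonardi and B\"uhlmann (2016), Kaul, Jandhyala and Fotopoulos (2019) proposed an $\ell_1/\ell_0$ estimator for (\ref{model}). Their main result, Theorem 3.2, states that $\tilde N=N$ and
\begin{equation}\label{kjf}
\sum_{j=1}^Nd(\tilde\tau_j,\tau_j)\le CN\Big(\frac{\xi_{\max}}{\xi_{\min}}\Big)^2\frac{s\log p}{n}
\end{equation}
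with high probability. It requires jumps bounded away from zero, $s\log p=o(nl_{\min}^2)$, and a suitable initial grid. They leave the optimal rate as an open question.

Later work treats the time ordered model, where errors are counted in observations. Rinaldo et al.\ (2021) obtained errors of order $s\log(n\vee p)/\xi^2$. Cho, Kley and Li (2024) obtained this order for bounded coefficients without fitting a Lasso. Li, Wang and Rinaldo (2023, Theorem 3.7) reached the dimension free order $1+\sigma^2/\xi^2$ for a bounded number of comparable jumps, provided that $nl\xi^2/\sigma^2\gg s^2\log^3(n\vee p)$. Xu et al.\ (2024) reached it for boundedly many bounded jumps under a comparable condition, and they also allow dependence and derive limit laws. For a single change, Cho and Li (2025) identified the detection boundary up to logarithmic factors, with a noise level that grows with $\|\beta_{(j)}\|$. To our knowledge, the weakest signal that permits dimension free localization was not known, nor was the optimal rate for weaker signals.

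We answer both questions by means of the function
\begin{equation}\label{info}
\cI(\cE)=\frac{\cE^2}{\cE+p\,e^{-\cE/s}}.
\end{equation}
Consider changes of common size $\xi$, spacing $l$ and energy $\cE$. Up to constant factors in $\cE$, we prove the following.
\begin{itemize}
\item[(i)] $N$ can be recovered with error probability $\alpha$ if and only if $\cI(\cE)\gtrsim\Lambda:=\log(e/(\alpha l))$. Equivalently, $\cE\gtrsim s\log(1+\sqrt{p\Lambda}/s)+\Lambda$.
\item[(ii)] Above this boundary the minimax error per change point is
\[
\frac{l}{\cI(\cE)}\asymp\frac1n\Big(1+\frac{\sigma^2}{\xi^2}\Big)\Big(1+\frac p{\cE}\,e^{-\cE/s}\Big),
\]
and the error has an exponential tail on this scale, which cannot be improved.
\end{itemize}
Thus (\ref{kjf}) improves to the optimal order $N/n$. The signal needed for the dimension free rate falls from $s^2\log^3(n\vee p)$ to $s\log(ep/s)$, and this is necessary. For weaker signals a different rate appears. For example, when $\xi\le\sigma$ and $\sqrt{p\Lambda}+\Lambda\lesssim\cE\lesssim s$, the error is of order $p\sigma^4/(n^2l\xi^4)$. The range of validity of the lower bounds is given in Theorem \ref{thm:lower}.

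Section 2 describes the procedure and the assumptions. Section 3 contains the results, Section 4 the computational cost, and Section 5 what remains open. Proofs are in Appendix A and auxiliary results in Appendix B.

\medskip
\noindent\textbf{\textit{Notations}}: $\|\cdot\|$ is the Euclidean norm, and $z_S$ is the vector $z$ with its entries outside $S$ set to zero. The positive constants $c,C$ depend only on $\kappa,K$ of Condition A and may change between lines. Numbered constants are fixed. The ratio $\cI(\cE)/\cE$ is increasing, and
\begin{equation}\label{iprop}
\cI(\cE)\le\min\{\cE,\ \cE^2e^{\cE/s}/p\}\le2\,\cI(\cE),\qquad A\,\cI(\cE)\le\cI(A\cE)\quad(A\ge1).
\end{equation}
We use the last inequality to move constant factors into the argument of $\cI$.

\section{Methodology and Related Work}

\subsection{Proposed methodology}

Relabel the observations so that $w_1<\dots<w_n$, and put $t_j=\#\{i:w_i\le\tau_j\}$. A \emph{window} $W=(a,m)$ has a scale $m\in\{1,2,4,\dots\}$ and an origin $a\ge0$. Writing $h=5m$, we require that $a$ is a multiple of $h$ and that $a+4h\le n$. The \emph{span} of $W$ is the index set $(a,a+4h]$. Its left flank $(a,a+h]$ is cut into five consecutive folds $L_1,\dots,L_5$ of size $m$. Its right flank $(a+3h,a+4h]$ is cut in the same way into $R_1,\dots,R_5$. Ties below are broken by any fixed rule, and $0/0=0$.

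\medskip\hrule\smallskip
\noindent{\bf Algorithm 1:} Test and location estimate on a window
\smallskip\hrule\smallskip

\noindent{\bf Step 0:} (Pilot) For $\lambda\in\{1,1/2,1/4,\dots,1/m\}$, let $b_\lambda$ minimize
\[
\Big\{\frac1m\sum_{i\in L_1}(y_i-x_i^Tb)^2\Big\}^{1/2}+\lambda\|b\|_1 .
\]
Among $0$ and the $b_\lambda$, let $\hat b$ minimize $\sum_{i\in R_1}(y_i-x_i^Tb)^2$. Put $e_i=y_i-x_i^T\hat b$ and
\[
Z_f=\frac1{\sqrt m}\Big(\sum_{i\in R_f}x_ie_i-\sum_{i\in L_f}x_ie_i\Big),\qquad
\hat\nu^2=\frac1{2m}\sum_{i\in L_2\cup R_2}e_i^2 .
\]

\noindent{\bf Step 1:} (Screening) For $0\le k\le\log_2p$, let $S_k$ index the $q_k=\lceil p2^{-k}\rceil$ entries of $Z_2$ that are largest in absolute value. Put $v_k=(Z_3)_{S_k}/\|(Z_3)_{S_k}\|$.

\smallskip
\noindent{\bf Step 2:} (Projection) Let $\hat k$ maximize $v_k^TZ_4-\hat\nu\sqrt k$. Put $\hat v=v_{\hat k}$ and $U_i=(\hat v^Tx_i)e_i$.

\smallskip
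\noindent{\bf Step 3:} Let $V_i$ be the $i$th value of $U$ in $R_5$ minus the $i$th value in $L_5$. Let $\bar U$ be the average of $U$ over $L_5\cup R_5$. Return
\[
T(W)=\sup_{\lambda\ge0}\sum_{i=1}^m\log\frac2{1+e^{-\lambda V_i}},\qquad
\hat t(W)=\mathop{\rm arg\,min}_{a+h\le t\le a+3h}\ \sum_{a+h<i\le t}(U_i-\bar U).
\]
\hrule\medskip

Screening deliberately keeps far more than $s$ coordinates when the signal is weak. The direction $\hat v$ is then not a consistent estimate of anything, but it has enough correlation with the change. The second algorithm combines the windows, at a level $\alpha\in(0,1)$.

\medskip\hrule\smallskip
\noindent{\bf Algorithm 2:} Number and locations of the change points
\smallskip\hrule\smallskip

\noindent{\bf Step 0:} Call $W$ \emph{significant} if $T(W)>2\log(n/(\alpha m))$. Visit the significant windows in order of increasing scale, and keep a span if it is disjoint from all spans already kept. Let $\tilde N$ be the number kept, and list them from left to right as $(a_j,a_j']$. Put $a_0'=0$ and $a_{\tilde N+1}=n$.

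\smallskip
\noindent{\bf Step 1:} Put $G_j=(a_j-a'_{j-1})\wedge(a_{j+1}-a'_j)$. If $G_j<15$, set $\tilde t_j=a_j'$. Otherwise take the largest scale $m$ with $15m\le G_j$ and the window $W=(a,m)$ with $a+h\le a_j<a+2h$, and set $\tilde t_j=\hat t(W)$. Return $\tilde N$ and $\tilde\tau_j=w_{\tilde t_j}$.
\smallskip\hrule\medskip

Several ingredients are known. The pilot is the square-root Lasso of Belloni et al.\ (2011). Contrasts of local covariances are used by Cho, Kley and Li (2024). Projection on an independently estimated direction goes back to Wang and Samworth (2018), and in regression to Wang et al.\ (2021). Calibration by sign symmetry is classical (Efron, 1969). Step 0 of Algorithm 2 is the bottom-up rule of Baranowski et al.\ (2019) and Pilliat et al.\ (2023).

\subsection{Assumptions}

\noindent{\bf Condition A (distributions):} {\it
(i) The $x_i$ are i.i.d.\ and $K$-subgaussian, that is, $\E e^{v^Tx_i}\le e^{K^2\|v\|^2/2}$ for all $v$. Their covariance $\Sigma$ has smallest eigenvalue at least $\kappa>0$.
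(ii) The $\vep_i$ are i.i.d.\ with variance $\sigma^2>0$, and $\vep_i/\sigma$ is $K$-subgaussian.
(iii) The $w_i$ are i.i.d.\ with continuous $\Phi$. The three families are independent.}

\medskip
\noindent{\bf Condition B (sparsity):} {\it Each $\beta_{(j)}$ has at most $s$ nonzero entries, where $1\le s\le p$.}

\medskip
Condition A is Condition D of Kaul et al.\ (2019), except that $\Phi$ is continuous and the noise is normalized by its standard deviation. Unlike them, we let the supports differ between segments.

On a short segment the pilot may fail, and the coefficient vector then acts as noise. With the constants $C_0\ge1$ and $c_0>0$ of Theorem \ref{thm:upper}, we therefore define
\begin{equation}\label{energy}
\nu_j=\begin{cases}\sigma,&nl_j\ge C_0s\log(ep/s),\\ \sigma+\|\beta_{(j)}\|,&\text{otherwise,}\end{cases}
\qquad \cE_j=nl_j\Big(1\wedge\frac{\xi_j^2}{\nu_j^2}\Big),\qquad \cI_j=\cI(c_0\cE_j).
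\end{equation}

\noindent{\bf Condition C (signal strength):} {\it $\cI_j\ge\Lambda_j:=\log(e/(\alpha l_j))$ for $j=1,\dots,N$.}

\medskip
Condition C is empty when $N=0$. It is imposed on each change separately, so the jump sizes and spacings may be of very different orders, and $N$ may grow with $n$. There is no initializer and no upper bound on the jumps.

\section{Main Results}

The first three lemmas hold under Conditions A and B, conditionally on $w_1,\dots,w_n$. A window is \emph{homogeneous} if no $t_j$ lies in $(a,a+4h)$. It \emph{isolates} $j$ if
\[
t_{j-1}\le a,\qquad a+h\le t_j\le a+3h,\qquad a+4h\le t_{j+1}.
\]
For such a window put
\[
\delta=\beta_{(j)}-\beta_{(j-1)},\qquad \nu_*^2=\sigma^2+\|\hat b-\beta_{(j-1)}\|^2+\|\hat b-\beta_{(j)}\|^2 .
\]
In the lemmas $\nu$ stands for $\sigma+\|\beta_{(j)}\|$. If $m\ge C_1s\log(ep/s)$, for a constant $C_1$, it may also stand for $\sigma$.

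\begin{lem}\label{lem:pilot}
If $W$ isolates $j$, then $\nu_*^2\le C(\nu^2+\xi_j^2)$ with probability at least $1-Ce^{-cm}$.
\end{lem}

So the pilot only has to reach the noise level. The next lemma is the source of the function $\cI$.

\begin{lem}\label{lem:dir}
Let $W$ isolate $j$ and put $u=\cI\big(cm(1\wedge\xi_j^2/\nu^2)\big)$. With probability at least $1-Ce^{-u}$,
\[
\hat v^T\Sigma\delta\ge\nu_*\sqrt{u/m}.
\]
\end{lem}

\begin{lem}\label{lem:window}
(i) If $W$ is homogeneous, then $\Pb(T(W)>z)\le e^{-z}$ for $z\ge0$.\\
(ii) If $W$ isolates $j$, then with $u=\cI\big(cm(1\wedge\xi_j^2/\nu^2)\big)$ and all $z,\ell\ge0$,
\[
\Pb(T(W)\le z)\le Ce^{z-u},\qquad \Pb(|\hat t(W)-t_j|\ge\ell)\le Ce^{-\ell u/m}.
\]
\end{lem}

These lemmas lead to the upper bound.

\begin{thm}\label{thm:upper}
There are constants $c_0,C_0,C$, depending only on $\kappa$ and $K$, with the following property. Under Conditions A and B, $\Pb(\tilde N>N)\le\alpha$. If Condition C also holds, there is an event $\Omega$ with $\Pb(\Omega)\ge1-\alpha$ on which $\tilde N=N$, and for all $j$ and $r,u>0$,
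\begin{align}
\Pb\big(\Omega,\ d(\tilde\tau_j,\tau_j)\ge r\big)&\le C\exp(-r\cI_j/l_j),\label{tail}\\
\Pb\Big(\Omega,\ \sum_{j=1}^Nd(\tilde\tau_j,\tau_j)>u\sum_{j=1}^N\frac{l_j}{\cI_j}\Big)&\le Ce^{-u/2}.\label{sum}
\end{align}
\end{thm}

The proof also covers the time ordered model, with $l_j$ and $d$ replaced by the corresponding numbers of observations divided by $n$.

\begin{cor}\label{cor:explicit}
Assume Conditions A and B.\\
(i) Condition C holds if $\cE_j\ge C\{s\log(1+\sqrt{p\Lambda_j}/s)+\Lambda_j\}$ for all $j$.\\
(ii) If $nl_j(1\wedge\xi_j^2/\sigma^2)\ge C\{s\log(ep/s)+\Lambda_j\}$ for all $j$, then with probability at least $1-\alpha-Ce^{-u}$,
\[
\tilde N=N\quad\text{and}\quad\sum_{j=1}^Nd(\tilde\tau_j,\tau_j)\le\frac{Cu}n\sum_{j=1}^N\Big(1+\frac{\sigma^2}{\xi_j^2}\Big).
\]
\end{cor}

The size and spacing assumptions behind (\ref{kjf}) imply the hypothesis of (ii) for large $n$, with $\alpha=1/p$. The bound is then $CuN/n$.\footnote{Lemma 4 in the arXiv version of Rinaldo et al.\ (2021) states a lower bound of order $s\sigma^2/\xi^2$ observations for arbitrarily strong signals. As stated, it is incompatible for large $s$ with the dimension free upper bounds cited in Section 1 and with ours. We do not use it.}

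We turn to lower bounds. From now on $p\ge2$, $x_i\sim N(0,I_p)$, $\vep_i\sim N(0,\sigma^2)$, and $w_i$ is uniform on $(0,1)$. We use the following prior. Put $p'=\lfloor p/2\rfloor$, $s'=s\wedge p'$ and $g=\lfloor p'/s'\rfloor$. Fix $s'$ disjoint groups of $g$ coordinates. In each group, independently, choose one coordinate uniformly and give it the value $\pm\xi/\sqrt{s'}$ with a fair sign. Let $\beta_A,\beta_B$ be independent vectors of this kind, built on disjoint sets of coordinates.

Consider three blocks of $n_1,n_2,n_3$ observations. Let $P_0$ and $P_1$ be their joint laws, averaged over the prior, when the coefficients on the blocks are $(\beta_A,\beta_A,\beta_B)$ and $(\beta_A,\beta_B,\beta_B)$ respectively. We call $\int dP_0\wedge dP_1$ their \emph{overlap}.

\begin{lem}\label{lem:overlap}
If $\xi\le\sigma/2$ and $0\le n_1,n_2,n_3\le m$ for an integer $m\ge1$, then
\[
\int dP_0\wedge dP_1\ge\frac12\exp\Big\{-\frac{4n_2}m\,\cI\big(27m\xi^2/\sigma^2\big)\Big\}.
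\]
\end{lem}

The factor $n_2/m$ turns a detection bound into a localization bound. It comes from the convexity of a Kullback--Leibler divergence in the sample size, in the spirit of the area argument of Reeves et al.\ (2019). The second moment calculation in the proof is of the kind used by Ingster et al.\ (2010) and Verzelen (2012).

For $0<l\le1/4$ and $0<8\xi\le B$, let $\cP$ be the set of models (\ref{model}) that satisfy Condition B and have $l_j\ge l$, $\xi_j\ge\xi$ and $\|\beta_{(j)}\|\le B$ for all $j$. Let $\cP_N$ be the subset with exactly $N$ changes. As in (\ref{energy}), put $\nu=\sigma$ if $nl\ge C_0s\log(ep/s)$ and $\nu=\sigma+B$ otherwise, and put $\cE=nl(1\wedge\xi^2/\nu^2)$.

\begin{thm}\label{thm:lower}
There are absolute constants $c_1,c,C>0$ with the following property. Assume one of
\[
{\rm(a)}\ nl\ge C_0s\log(ep/s),\qquad{\rm(b)}\ B\le4\sigma,\qquad{\rm(c)}\ nl\le c_1s.
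\]
(i) Every estimator $\hat N$ satisfies
\[
\sup_{\cP}\Pb(\hat N\ne N)\ge c\min\{1,\ l^{-1}e^{-\cI(C\cE)}\}.
\]
(ii) Let $N=3J-1$ for an integer $1\le J\le1/(4l)$. Every estimator $\hat\tau$, even one that knows $N$, satisfies for $0<r\le l/2$
\begin{gather*}
\sup_{\cP_N}\Pb\Big(\max_jd(\hat\tau_j,\tau_j)\ge r\Big)\ge c\min\{1,\ Ne^{-r\cI(C\cE)/l}\},\\
\sup_{\cP_N}\Pb\Big(\sum_jd(\hat\tau_j,\tau_j)\ge\frac{cNl}{1\vee\cI(C\cE)}\Big)\ge c.
\end{gather*}
\end{thm}

For comparison, we state Theorem \ref{thm:upper} on the same classes.

\begin{cor}\label{cor:match}
Suppose $\cI(c_0\cE)\ge2\log(e/l)$, and run Algorithm 2 with $\alpha=e^{-\cI(c_0\cE)/2}$. Then for $N\ge1$ and $0<r\le l/2$,
\[
\sup_{\cP}\Pb(\tilde N\ne N)\le e^{-\cI(c_0\cE)/2},\qquad
\sup_{\cP_N}\Pb\Big(\tilde N\ne N\text{ or }\max_jd(\tilde\tau_j,\tau_j)\ge r\Big)\le CNe^{-r\cI(c_0\cE)/l}.
\]
\end{cor}

Thus, in cases (a)--(c), the two sets of bounds agree once $\cE$ is multiplied by a constant. The two thresholds in Corollary \ref{cor:explicit} are also necessary. Indeed, (\ref{iprop}) and $ye^y\le(e^{2y}-1)/2$ show that
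\begin{align*}
\cI(\cE)\ge\Lambda&\ \Longrightarrow\ \cE\ge\Lambda\vee s\log(1+\sqrt{p\Lambda}/s),\\
\cI(\cE)\ge\cE/A&\ \Longrightarrow\ \cE\ge\tfrac s2\log(1+2p/(As)).
\end{align*}
The first threshold has the same form as the one that Pilliat et al.\ (2023) found for mean shifts.

\section{Implementation}

There are at most $n/(5m)$ windows of scale $m$, and $O(n)$ windows in all. A window of scale $m$ needs $1+\log_2m$ square-root Lasso fits on $m$ observations, one concave maximization on the half line, and $O(mp+p\log p)$ further operations. If the cost ${\rm Lasso}(m)$ of a fit is superadditive in $m$, all fits together cost $O({\rm Lasso}(n)\log^2n)$. None of $s,N,\sigma,\Sigma,\kappa,K$ is an input. The sample splitting was chosen to keep the proofs short. We have not optimized the constants, and we report no simulations.

\section{Discussion}

Case (a) of Theorem \ref{thm:lower} contains the whole regime of Kaul et al.\ (2019), so their question about the optimal rate is answered. The following points remain open.

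First, the constant inside $\cI$ is not identified. The energy needed for a given accuracy is determined up to a constant factor. The error at a given energy is determined up to a constant factor when $\cE\lesssim s$ or $\cE\ge Cs\log(ep/s)$, but only up to a factor $e^{O(\cE/s)}$ in between.

Second, suppose that $c_1s<nl<C_0s\log(ep/s)$ and $B>4\sigma$. Theorem \ref{thm:upper} still applies, but we have no matching lower bound. We expect the answer in this range to depend on the law of the design.

Third, the lower bounds concern classes that allow several changes and different supports on different segments. Prior knowledge that $N\le1$, or that many segments share one support, may permit better rates for weak signals. The bound $N/n$ for large jumps does not depend on this, since its proof uses only the gaps between the $w_i$.

\section*{References}
{\small
\begin{description}\setlength{\itemsep}{0pt}
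\item Baranowski, R., Chen, Y. and Fryzlewicz, P. (2019). Narrowest-over-threshold detection of multiple change points and change-point-like features. {\it JRSS B} 81, 649--672.
\item Belloni, A., Chernozhukov, V. and Wang, L. (2011). Square-root lasso: pivotal recovery of sparse signals via conic programming. {\it Biometrika} 98, 791--806.
\item Cho, H., Kley, T. and Li, H. (2024). Detection and inference of changes in high-dimensional linear regression with non-sparse structures. arXiv:2402.06915.
\item Cho, H. and Li, H. (2025). Covariance scanning for adaptively optimal change point detection in high-dimensional linear models. arXiv:2507.02552.
\item Davidson, K. and Szarek, S. (2001). Local operator theory, random matrices and Banach spaces. In {\it Handbook of the Geometry of Banach Spaces} I, 317--366.
\item Efron, B. (1969). Student's $t$-test under symmetry conditions. {\it JASA} 64, 1278--1302.
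\item Ingster, Y., Tsybakov, A. and Verzelen, N. (2010). Detection boundary in sparse regression. {\it Electron. J. Stat.} 4, 1476--1526.
\item Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. {\it Ann. Statist.} 11, 286--295.
\item Kaul, A., Jandhyala, V. and Fotopoulos, S. (2019). Detection and estimation of parameters in high dimensional multiple change point regression models via $\ell_1/\ell_0$ regularization and discrete optimization. arXiv:1906.04396.
\item Lee, S., Seo, M. and Shin, Y. (2016). The lasso for high dimensional regression with a possible change point. {\it JRSS B} 78, 193--210.
\item Leonardi, F. and B\"uhlmann, P. (2016). Computationally efficient change point detection for high-dimensional regression. arXiv:1601.03704.
\item Li, W., Wang, D. and Rinaldo, A. (2023). Divide and conquer dynamic programming. {\it ICML}. arXiv:2301.10942.
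\item Liaw, C., Mehrabian, A., Plan, Y. and Vershynin, R. (2017). A simple tool for bounding the deviation of random matrices on geometric sets. In {\it Geometric Aspects of Functional Analysis}, Springer.
\item Liu, H., Gao, C. and Samworth, R. (2021). Minimax rates in sparse, high-dimensional change point detection. {\it Ann. Statist.} 49. arXiv:1907.10012.
\item Pilliat, E., Carpentier, A. and Verzelen, N. (2023). Optimal multiple change-point detection for high-dimensional data. {\it Electron. J. Stat.} 17. arXiv:2011.07818.
\item Reeves, G., Xu, J. and Zadik, I. (2019). The all-or-nothing phenomenon in sparse linear regression. arXiv:1903.05046.
\item Rinaldo, A., Wang, D., Wen, Q., Willett, R. and Yu, Y. (2021). Localizing changes in high-dimensional regression models. {\it AISTATS}. arXiv:2010.10410.
\item Vershynin, R. (2018). {\it High-Dimensional Probability}. Cambridge University Press.
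\item Verzelen, N. (2012). Minimax risks for sparse regressions: ultra-high dimensional phenomenons. {\it Electron. J. Stat.} 6, 38--90.
\item Verzelen, N., Fromont, M., Lerasle, M. and Reynaud-Bouret, P. (2023). Optimal change-point detection and localization. {\it Ann. Statist.} 51. arXiv:2010.11470.
\item Wang, D., Zhao, Z., Lin, K. and Willett, R. (2021). Statistically and computationally efficient change point localization in regression settings. {\it JMLR} 22.
\item Wang, T. and Samworth, R. (2018). High dimensional change point estimation via sparse projection. {\it JRSS B} 80, 57--83.
\item Xu, H., Wang, D., Zhao, Z. and Yu, Y. (2024). Change-point inference in high-dimensional regression models under temporal dependence. {\it Ann. Statist.} 52. arXiv:2207.12453.
\end{description}}

\appendix
\section{Proofs of Section 3}

Condition A gives $\kappa I\preceq\Sigma\preceq K^2I$. In an isolating window, given $\hat b$, each $e_i$ is $K\nu_*$-subgaussian outside the first folds. Also $\xi_j^2\le2\nu_*^2$.

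\begin{proof}[Proof of Lemma \ref{lem:pilot}]
Suppose first that $m\ge C_1s\log(ep/s)$. Put $\theta=1\wedge(\sqrt\kappa/8)$. For large $C_1$ the grid contains a $\lambda$ with $\theta/2\le\lambda\sqrt s\le\theta$. Let $X$ and $\vep$ be the design and the noise on $L_1$, and put $v=b_\lambda-\beta_{(j-1)}$. We have $\|b_\lambda\|_1-\|\beta_{(j-1)}\|_1\ge\|v\|_1-2\sqrt s\|v\|$. Comparing the objective at $b_\lambda$ and at $\beta_{(j-1)}$ therefore gives
\[
\|Xv\|/\sqrt m+\lambda\|v\|_1\le2\|\vep\|/\sqrt m+2\lambda\sqrt s\|v\|.
\]
Suppose that $\lambda\sqrt s\|v\|>\|\vep\|/\sqrt m$. The right side is then less than $4\lambda\sqrt s\|v\|$. Hence $\|v\|_1\le4\sqrt s\|v\|$ and $\|Xv\|<\frac12\sqrt{\kappa m}\|v\|$, which is excluded on the event of Lemma \ref{lem:facts}(ii). So with probability at least $1-Ce^{-cm}$ we have $\|v\|\le2\|\vep\|/(\theta\sqrt m)\le C\sigma$.

The vector $0$ is always a candidate. Thus, for either meaning of $\nu$, some candidate is within $C(\nu+\xi_j)$ of $\beta_{(j)}$ with that probability.

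Now condition on $L_1$. For a fixed $b$ and $i\in R_1$, the variable $(y_i-x_i^Tb)^2$ has mean of order $\sigma^2+\|b-\beta_{(j)}\|^2$, and subexponential norm at most $C$ times its mean. There are at most $2+\log_2m$ candidates. By Lemma \ref{lem:facts}(i), all their empirical risks are within a factor $2$ of their means with probability at least $1-Ce^{-cm}$. Hence $\|\hat b-\beta_{(j)}\|\le C(\nu+\xi_j)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dir}]
Condition on $\hat b$. Put $\cE_*=m\xi_j^2/\nu_*^2\le2m$ and $\mu=\sqrt m\,\Sigma\delta/\nu_*$. Then $Z_f=\nu_*(\mu+\eta_f)$ for $f=2,3,4$, with independent centred vectors $\eta_f$. Let $S$ be the support of $\delta$, so that $|S|\le2s$. Since $\|\mu_S\|\ge\delta^T\mu/\xi_j$,
\[
\kappa\sqrt{\cE_*}\le\|\mu_S\|\le\|\mu\|\le K^2\sqrt{\cE_*}.
\]
Let $\theta\in(0,1)$ be a small constant. Until the last paragraph of this proof, $c$ and $C$ do not depend on $\theta$. Put
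\[
t=\theta\cE_*/s,\qquad u_*=\cI(\theta\cE_*/4),\qquad H=\frac{\cE_*^2}{\cE_*+p2^{-t}} .
\]
We show that $\hat v^T\mu\ge\sqrt{u_*}$ with probability at least $1-Ce^{-u_*}$. We may assume $u_*\ge1$. Since $u_*\le\theta m/2$, for small $\theta$ we may discard events of probability $Ce^{-cm}$.

{\it The right screening level.} Let $k_*$ be the largest integer $k\ge1$ with $k\le t$ and $p2^{-k}\ge2s$, and let $k_*=0$ if there is none. Write $q=q_{k_*}$ and $\hat S=S_{k_*}$. If $k_*+1>t$, then $q\le4p2^{-t}$. Otherwise $t\ge1$ and $p2^{-k_*-1}<2s$, so $q\le4s\le4\cE_*$. In both cases
\begin{equation}\label{q}
q\le4(\cE_*+p2^{-t}).
\end{equation}
By (\ref{iprop}), $u_*+k_*\le2\theta\cE_*$. Moreover
\[
u_*+k_*\le(1+t)u_*\le\frac{\theta^2\cE_*^2(1+t)e^{t/4}}{16p}\le\frac{\theta\cE_*^22^t}p .
\]
Together these give
\begin{equation}\label{uk}
u_*+k_*\le4\theta H.
\end{equation}

{\it Screening keeps a fixed part of the signal.} We claim that $\|\mu_{\hat S}\|\ge\kappa\sqrt{\cE_*}/4$. This is clear if $k_*=0$. Otherwise $q\ge2s$. Each entry of $z=\mu+\eta_2$ outside $\hat S$ has absolute value at most $\|z_{\hat S}\|/\sqrt q$. Therefore
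\[
\|\mu_{S\setminus\hat S}\|\le\|(\eta_2)_S\|+\sqrt{2s/q}\,\|z_{\hat S}\|
\le\|\mu_{\hat S}\|+\|(\eta_2)_S\|+\sqrt{2s/q}\,\|(\eta_2)_{\hat S}\|.
\]
Apply Lemma \ref{lem:noise}(b),(c) and note that $\log(ep/q)\le2k_*$. With probability at least $1-Ce^{-u_*}$, the last two terms sum to at most $C\sqrt{sk_*+u_*}\le C\sqrt{\theta\cE_*}$. Thus $\kappa\sqrt{\cE_*}\le2\|\mu_{\hat S}\|+C\sqrt{\theta\cE_*}$, which proves the claim for small $\theta$.

{\it The direction $v_{k_*}$.} Condition also on the second folds. By Lemma \ref{lem:noise}(a),(b), with probability at least $1-Ce^{-u_*}$,
\begin{gather*}
\mu_{\hat S}^T(\mu+\eta_3)\ge\|\mu_{\hat S}\|^2-C\sqrt{u_*}\|\mu_{\hat S}\|\ge\tfrac12\|\mu_{\hat S}\|^2,\\
\|(\mu+\eta_3)_{\hat S}\|\le\|\mu\|+C\sqrt{q+u_*}\le C\sqrt{\cE_*+q}.
\end{gather*}
With (\ref{q}) this gives $v_{k_*}^T\mu\ge c_2\sqrt H$, where $c_2>0$ does not depend on $\theta$.

{\it Selection.} By Lemma \ref{lem:facts}(i), $c\nu_*\le\hat\nu\le C\nu_*$ with probability at least $1-Ce^{-cm}$. Condition on the third folds as well. By Lemma \ref{lem:noise}(a) and a union bound, with probability at least $1-Ce^{-u_*}$,
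\[
|v_k^T\eta_4|\le C\sqrt{u_*+2\log(k+1)}\quad\text{for all }k.
\]
The definition of $\hat k$ then gives
\[
\hat v^T\mu\ge v_{k_*}^T\mu-C\sqrt{u_*+k_*}-\sup_{k\ge0}\Big\{C\sqrt{u_*+2\log(k+1)}-c\sqrt k\Big\}.
\]
The supremum is at most $C\sqrt{u_*}$ because $u_*\ge1$. By (\ref{uk}), for small $\theta$,
\[
\hat v^T\mu\ge(c_2-C\sqrt\theta)\sqrt H\ge2\sqrt{\theta H}\ge\sqrt{u_*}.
\]

Now fix $\theta$. On the event of Lemma \ref{lem:pilot} we have $\cE_*\ge cm(1\wedge\xi_j^2/\nu^2)$. If the constant in $u$ is small enough, then $u\le u_*$ on this event, and the event has probability at least $1-Ce^{-u}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:window}]
Condition on the first four folds of both flanks, which determine $\hat b$ and $\hat v$.

(i) The $V_i$ are independent and symmetric. Condition further on all $|V_i|$ and put $Y=\frac12\sum_iV_i$. Its cumulant generating function is $\Gamma(\lambda)=\sum_i\log\cosh(\lambda V_i/2)$, and
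\[
T(W)=\sup_{\lambda\ge0}\{\lambda Y-\Gamma(\lambda)\}.
\]
Let $y_0$ be the least of the finitely many possible values of $Y$ for which $T(W)>z$. If there is none, we are done. Otherwise choose $\lambda\ge0$ with $\lambda y_0-\Gamma(\lambda)>z$. Then $\Pb(T(W)>z)\le\Pb(Y\ge y_0)\le e^{\Gamma(\lambda)-\lambda y_0}\le e^{-z}$.

(ii) Let $u$ be as in Lemma \ref{lem:dir} and work on its event. Then $\vartheta=\hat v^T\Sigma\delta$ satisfies $\nu_*\sqrt{u/m}\le\vartheta\le C\nu_*$. On the unused indices the $U_i$ are independent, with subexponential norm at most $C\nu_*$. Their mean increases by $\vartheta$ after index $t_j$. Put $\lambda=c\vartheta/\nu_*^2$ with $c$ small. Then $\lambda\vartheta\le1$, and by Lemma \ref{lem:facts}(i),
\begin{equation}\label{mgf}
\E e^{\pm\lambda(U_i-\E U_i)}\le e^{\lambda\vartheta/8},\qquad \lambda\vartheta\ge cu/m.
\end{equation}
It follows that $\E\frac12(1+e^{-\lambda V_i})\le\frac12(1+e^{-\lambda\vartheta/2})\le e^{-\lambda\vartheta/8}$. Markov's inequality, applied to the product of these $m$ variables, gives $\Pb(T(W)\le z)\le e^{z-cu}$.

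By Lemma \ref{lem:facts}(i), $\bar U$ is within $\vartheta/4$ of the midpoint of the two means with probability at least $1-2e^{-cu}$. Suppose that this holds and that $k=\hat t(W)-t_j\ge\ell>0$. Minimality of $\hat t(W)$ gives $\sum_{i=t_j+1}^{t_j+k}(U_i-\bar U)\le0$, and hence $\sum_{i=t_j+1}^{t_j+k}(\E U_i-U_i)\ge k\vartheta/4$. By (\ref{mgf}),
\[
\exp\Big\{\lambda\sum_{i=t_j+1}^{t_j+k}(\E U_i-U_i)-k\lambda\vartheta/8\Big\},\qquad 0\le k\le a+3h-t_j,
\]
is a supermartingale that starts at $1$. On the event considered it reaches $e^{\ell\lambda\vartheta/8}$. By the maximal inequality this has probability at most $e^{-c\ell u/m}$. Errors to the left are treated in the same way.

Since $|\hat t(W)-t_j|\le10m$, only $\ell\le10m$ matters, and there the discarded probabilities are at most $Ce^{-c\ell u/m}$. Finally, (\ref{iprop}) moves the factor $c$ into the argument of $\cI$.
\end{proof}

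\begin{proof}[Proof of Theorem \ref{thm:upper}]
The procedure uses only the ranks of the $w_i$, so we may take them uniform on $(0,1)$.

{\it False alarms.} Let $\Omega_1$ be the event that no homogeneous window is significant. By Lemma \ref{lem:window}(i), summing over the scales $m\le n/20$,
\[
\Pb(\Omega_1^c)\le\sum_m\frac n{5m}\Big(\frac{\alpha m}n\Big)^2\le\frac\alpha{50}.
\]
On $\Omega_1$ each kept span has some $t_j$ in its interior. The kept spans are disjoint, so $\tilde N\le N$.

{\it Segment lengths.} Assume Condition C. Put $\Delta_j=(t_j-t_{j-1})\wedge(t_{j+1}-t_j)$ and $\Omega_0=\{\Delta_j\ge nl_j/2\text{ for all }j\}$. We have $nl_j\ge\Lambda_j/c_0$ and $\sum_jl_j\le1$. For small $c_0$, the binomial Chernoff bound gives
\[
\Pb(\Omega_0^c)\le\sum_j2e^{-nl_j/8}\le\alpha/4,
\]
and on $\Omega_0$ we have $\Delta_j\ge160$. Condition on $w_1,\dots,w_n$ in $\Omega_0$, and take $C_0=640C_1$. For a window of scale $m\ge nl_j/640$ that isolates $j$, Lemma \ref{lem:window}(ii) applies with $\nu=\nu_j$. Since $\cI(\cE)/\cE$ is increasing, its exponent $u$ satisfies
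\begin{equation}\label{um}
u\ge A\cI_j,\qquad u/m\ge A\cI_j/(nl_j),
\end{equation}
where $A$ can be made as large as we wish by decreasing $c_0$.

{\it Detection.} Let $W_j$ be the window that has the largest scale $m$ with $160m\le\Delta_j$ and satisfies $a+h<t_j\le a+2h$. It isolates $j$, its span has length at most $\Delta_j/8$, and $m\ge nl_j/640$. Its threshold is thus at most $13\Lambda_j$. By (\ref{um}) it fails to be significant with probability at most $Ce^{-(A-13)\Lambda_j}\le\alpha l_j/4$. Let $\Omega$ be the event that $\Omega_0$ and $\Omega_1$ hold and every $W_j$ is significant. Then $\Pb(\Omega)\ge1-\alpha$.

On $\Omega$, the span of $W_j$ meets a kept span of no greater length, possibly itself. That span lies within $\Delta_j/4$ of $t_j$, so the change in its interior is $t_j$, and it contains no other. Therefore $\tilde N=N$, and
\[
a_j<t_j<a_j',\qquad a_j'-a_j\le\Delta_j/8\qquad(j=1,\dots,N).
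\]

{\it Localization.} It follows that $\frac34\Delta_j\le G_j\le\Delta_j$. The window chosen in Step 1 has $G_j/6<h\le G_j/3$, so $\Delta_j/8<h\le\Delta_j/3$. It isolates $j$, because
\[
a\ge a'_{j-1},\qquad a+h\le a_j<t_j<a_j'\le a+3h,\qquad a+4h\le a_{j+1}.
\]
At most six windows isolate $j$ and have $h$ in this range, since there are at most two scales and three origins for each. This family is determined by the $w_i$. A union bound over it, with Lemma \ref{lem:window}(ii) and (\ref{um}), gives
\[
\Pb(\Omega,\ |\tilde t_j-t_j|\ge nr/2)\le C\exp(-r\cI_j/l_j).
\]
If $d(\tilde\tau_j,\tau_j)\ge r$ while $|\tilde t_j-t_j|<nr/2$, then one of the two intervals of length $r$ adjacent to $\tau_j$ lies in $(0,1)$ and contains fewer than $nr/2$ of the $w_i$. This has probability at most $2e^{-nr/8}$. As $\cI_j/l_j\le c_0n\le n/8$, we obtain (\ref{tail}).

By (\ref{tail}), the variables $Y_j={\bf 1}_\Omega\,d(\tilde\tau_j,\tau_j)\cI_j/l_j$ satisfy $\E e^{Y_j/2}\le C$. By convexity, so does their average with weights proportional to $l_j/\cI_j$. Markov's inequality gives (\ref{sum}).
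\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
By (\ref{iprop}), $\cI(\cE)\ge\Lambda$ holds if $\cE\ge2\Lambda$ and $\cE^2e^{\cE/s}\ge2p\Lambda$. Using $ye^y\ge e^y-1$ with $y=\cE/(2s)$, the second inequality holds when $\cE\ge2s\log(1+\sqrt{p\Lambda}/s)$. This proves (i). In (ii), for large $C$, we have $\nu_j=\sigma$ and $pe^{-c_0\cE_j/s}\le s\le c_0\cE_j$. Hence $\cI_j\ge c_0\cE_j/2\ge\Lambda_j$, and (\ref{sum}) applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:overlap}]
Rescale so that $\sigma=1$, and put $\gamma=\xi^2\le1/4$. Let $F_k$ be the law of $k$ observations with coefficient $\beta_B$ and noise variance $1-\gamma$, averaged over the prior. Let $F_*$ be the law of one pair $(x,y)$ with $y\sim N(0,1)$ independent of $x$. Put $D(k)=\KL(F_k\|F_*^{\otimes k})$.

{\it Second moment.} Given the coefficient $\beta$, the pair $(x^T\beta/\xi,y)$ is standard bivariate normal with correlation $\xi$. By Mehler's formula, the likelihood ratio of one observation with respect to $F_*$ is $\sum_{i\ge0}\xi^iH_i(x^T\beta/\xi)H_i(y)$, where the $H_i$ are the orthonormal Hermite polynomials. The ratios for $\beta$ and $\beta'$ therefore have inner product $(1-\gamma\omega)^{-1}$ in $L^2(F_*)$, where $\omega=\beta^T\beta'/\xi^2$. By Jensen's inequality,
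\[
D(k)\le\log\E(1-\gamma\omega)^{-k},
\]
with $\beta,\beta'$ independent draws from the prior. For $|z|\le1/4$ and $y={\rm artanh}|z|\le3|z|/2$,
\[
\tfrac12\{(1-z)^{-k}+(1+z)^{-k}\}=\cosh^k(y)\cosh(ky)\le\cosh^2(ky)\le\cosh(3kz).
\]
The variable $s'\omega$ is a sum of $s'$ independent terms, each equal to $1$ or $-1$ with probability $1/(2g)$ and to $0$ otherwise. In particular it is symmetric. Put $\lambda=3k\gamma$, and note that $s'g\ge p/6$, $s'\ge s/3$ and $\cosh z-1\le z^2e^z/2$ for $z\ge0$. Then
\begin{equation}\label{D}
D(k)\le\log\E e^{\lambda\omega}\le\frac{s'}g\{\cosh(\lambda/s')-1\}\le\frac{3\lambda^2}p\,e^{3\lambda/s}.
\end{equation}

{\it Convexity.} The increment $D(k)-D(k-1)$ is the expected divergence from $F_*$ of the law of one observation given $k-1$ others. Conditioning on more variables increases an expected divergence from a fixed law. By exchangeability, the increments are therefore nondecreasing in $k$. Conditioning on $\beta_B$ shows that they are at most $-\frac12\log(1-\gamma)\le\gamma$. For $k\le2m$ they are also at most $\{D(3m)-D(2m)\}/m\le D(3m)/m$. With (\ref{D}) and (\ref{iprop}),
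\begin{equation}\label{incr}
D(n_2+n_3)-D(n_3)\le\frac{n_2}m\min\{m\gamma,D(3m)\}\le\frac{2n_2}m\,\cI(27m\gamma).
\end{equation}

{\it An intermediate law.} Let $Q$ be the law of the three blocks when the coefficients are $(\beta_A,\beta_A+\beta_B,\beta_B)$ and the noise variances are $(1,1-\gamma,1)$. We bound $\KL(Q\|P_0)$ by three operations, none of which decreases the divergence.

First reveal $\beta_A$. The first block then has the same law under $Q$ and $P_0$ and is independent of the rest, so it can be dropped. Next subtract $x^T\beta_A$ from the responses in the second block. Finally reduce the noise variance in the third block to $1-\gamma$. The original block is recovered from this one by adding independent noise.

The resulting laws are $F_{n_2+n_3}$ and $F_*^{\otimes n_2}\otimes F_{n_3}$. Thus $\KL(Q\|P_0)\le D(n_2+n_3)-D(n_3)$, which is bounded in (\ref{incr}). Exchanging the roles of $A$ and $B$ gives the same bound for $\KL(Q\|P_1)$. By the Cauchy--Schwarz inequality, and then Jensen's inequality under $Q$,
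\[
\int dP_0\wedge dP_1\ge\frac12\Big(\int\sqrt{dP_0\,dP_1}\Big)^2\ge\frac12\exp\{-\KL(Q\|P_0)-\KL(Q\|P_1)\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
{\it Construction.} Divide $(0,1)$ into $J$ cells of length at least $4l$. Each cell starts with an interval on which the coefficient is zero and ends with three blocks. For (ii) the blocks have lengths $(l,\rho,l)$ with $\rho=2r$. For (i) take $J=\lfloor1/(4l)\rfloor$ and lengths $(l,\rho,0)$ with $\rho=l$.

Independently for each cell, draw $\beta_A,\beta_B$ and a fair bit. Give the blocks the coefficients $(\beta_A,\beta_A,\beta_B)$ or $(\beta_A,\beta_B,\beta_B)$ according to the bit. Every resulting model is in $\cP$. In (i), $N$ equals $2J-1$ plus the sum of the bits. In (ii), $N=3J-1$, and each bit moves one change point by $2r$.

{\it One cell.} Given the $w_i$, let $n_1,n_2,n_3$ be the block counts of a cell. We show that the overlap of its two laws is at least $f(n_1,n_2,n_3)$, for a function $f$ with values in $[0,1]$ that is nonincreasing in each argument and satisfies
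\begin{equation}\label{pi}
\pi:=\E f\ge c\exp\{-\rho\,\cI(C\cE)/l\}.
\end{equation}

Suppose that (a) holds and $\xi>\sigma/2$. Take $f={\bf 1}[n_2=0]$, so that $\pi=(1-\rho)^n\ge e^{-2n\rho}$. Since $nl\ge s\log(ep/s)$, we have $\cI(4\cE)\ge\cI(nl)\ge nl/2$, and (\ref{pi}) follows.

Suppose that (a) or (b) holds and $\xi\le\sigma/2$, which is automatic under (b). By Markov's inequality, the event
\[
\mathcal B=\{n_1\le6nl,\ n_2\le6n\rho,\ n_3\le6nl\}
\]
has probability at least $1/2$. Put $m=\lfloor6nl\rfloor$. If $m=0$, the overlap on $\mathcal B$ is $1$. Otherwise $n_2/m\le2\rho/l$ on $\mathcal B$, and $m\xi^2/\sigma^2\le150\,\cE$. By Lemma \ref{lem:overlap} we may take $f=\frac12\exp\{-\rho\,\cI(C\cE)/l\}{\bf 1}_{\mathcal B}$.

Suppose that (c) holds. If $s$ is less than a large absolute constant $s_0$, choose $c_1\le1/(4s_0)$. Then $f={\bf 1}[n_2=0]$ has mean at least $3/4$. If $s\ge s_0$, we modify the prior. Reserve $k=\lfloor s/3\rfloor$ coordinates, and build $\beta_A,\beta_B$ on the others with sparsity $s-k$. This changes only the constant inside $\cI$. Add to both vectors the same $\zeta\sim N(0,B^2I_k/(4k))$ on the reserved coordinates.

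For small $c_1$, the blocks contain at most $k/16$ observations on $\mathcal B$. By Lemma \ref{lem:facts}(iii), the matrix $X$ of their reserved covariates satisfies $XX^T\succeq kI/4$ with probability at least $1-e^{-k/32}$. Given such an $X$, the vector $X\zeta+\vep$ is distributed as the sum of a $N(0,\bar\sigma^2I)$ vector, with $\bar\sigma^2=\sigma^2+B^2/16$, and an independent vector whose law does not depend on the bit. Adding the latter cannot decrease the overlap. Since $\bar\sigma\ge2\xi$ and $\bar\sigma^2\ge\nu^2/17$, Lemma \ref{lem:overlap} shows that the overlap on $\mathcal B$ is at least
\[
c\exp\{-\rho\,\cI(C\cE)/l\}\ge ce^{-Cc_1s}.
\]
To remain in $\cP$, condition the prior on $\|\zeta\|\le3B/4$. By Lemma \ref{lem:facts}(iii), this lowers the overlap by at most $2e^{-k/8}$. That is less than half of the last bound when $c_1$ is small and $s_0$ is large. This proves (\ref{pi}) in all cases.

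{\it All cells.} Given the $w_i$, the cells are independent. Write the two laws of a cell as mixtures with a common component of weight $f$, and call the cell \emph{erased} if that component is used. Given the data, the set of erased cells and the bits of the other cells, the bits of the erased cells are independent and fair. By Lemma \ref{lem:facts}(iv), some cell is erased with probability at least
\[
1-(1-\pi)^J\ge\tfrac12\min\{1,J\pi\}.
\]
On that event, in (i), any estimate of $N$ is wrong with conditional probability at least $1/2$. In (ii), any estimate of the moving change point of an erased cell is off by at least $r$ with conditional probability at least $1/2$. With (\ref{pi}), this proves (i) and the first bound in (ii).

For the last bound choose $\rho=l/(1\vee\cI(C\cE))$, so that $\pi\ge c$. The number of cells with an error of at least $\rho/2$ is at most $J$ and has mean at least $J\pi/2$. It therefore exceeds $J\pi/4$ with probability at least $\pi/4$.
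\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:match}]
Every model in $\cP$ has $\nu_j\le\nu$. Hence $\cI_j\ge\cI(c_0\cE)\ge\Lambda_j$ and $\cI_j/l_j\ge\cI(c_0\cE)/l$. Apply Theorem \ref{thm:upper} and a union bound over $j$, noting that $\alpha\le e^{-r\cI(c_0\cE)/l}$.
\end{proof}

\section{Auxiliary results}

The first lemma collects published results in the form in which we use them.

\begin{lem}\label{lem:facts}
(i) A product of subgaussian variables with parameters $K_1,K_2$ has subexponential norm at most $CK_1K_2$. Let $Y_1,\dots,Y_m$ be independent with subexponential norms at most $M$. Then $\log\E e^{\lambda(Y_i-\E Y_i)}\le C\lambda^2M^2$ for $|\lambda|\le c/M$, and $|\sum_i(Y_i-\E Y_i)|\le CM(\sqrt{mt}+t)$ with probability at least $1-2e^{-t}$.

(ii) Let $X$ have $m\ge Cs\log(ep/s)$ rows as in Condition A(i). With probability at least $1-2e^{-cm}$, we have $\|Xv\|\ge\frac12\sqrt{\kappa m}\|v\|$ for all $v$ with $\|v\|_1\le4\sqrt s\|v\|$.

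(iii) An $m\times k$ standard Gaussian matrix with $m\le k$ has smallest singular value at least $\sqrt k-\sqrt m-t$ with probability at least $1-e^{-t^2/2}$. A standard Gaussian vector in $\mathbb R^k$ has norm at most $\sqrt k+t$ with at least the same probability.

(iv) If $g_1,\dots,g_J$ are nonnegative nondecreasing functions of disjoint sets of coordinates of a multinomial vector, then $\E\prod_ig_i\le\prod_i\E g_i$.
\end{lem}

Part (i) is in Sections 2.7 and 2.8 of Vershynin (2018). Part (ii) is the matrix deviation inequality of Liaw et al.\ (2017), applied to $X\Sigma^{-1/2}$ and the set $\Sigma^{1/2}\{v:\|v\|=1,\ \|v\|_1\le4\sqrt s\}$. This set has Gaussian width at most $C\sqrt{s\log(ep/s)}$. Part (iii) is in Davidson and Szarek (2001), and part (iv) in Joag-Dev and Proschan (1983).

\begin{lem}\label{lem:noise}
In the setting of the proof of Lemma \ref{lem:dir}, let $f\in\{2,3,4\}$. There is an event $\mathcal A_f$ of probability at least $1-2e^{-cm}$ such that, for every $t>0$, the probability that $\mathcal A_f$ holds and a given one of the following bounds fails is at most $2e^{-t}$:
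\begin{itemize}
\item[(a)] $|v^T\eta_f|\le C\sqrt t$, for a fixed $v$ with $\|v\|\le1$;
\item[(b)] $\|(\eta_f)_S\|\le C\sqrt{|S|+t}$, for a fixed set $S$;
\item[(c)] $\max_{|S|=q}\|(\eta_f)_S\|\le C\sqrt{q\log(ep/q)+t}$, for a fixed $q$.
\end{itemize}
\end{lem}

\begin{proof}
All sums run over $L_f\cup R_f$. Let $\mathcal A_f=\{\sum e_i^2\le Cm\nu_*^2\}$, which has the stated probability by Lemma \ref{lem:facts}(i). For $t\le m$, (a) is Lemma \ref{lem:facts}(i) applied to the variables $\pm(v^Tx_i)e_i$. For $t>m$, the same result gives $\sum(v^Tx_i)^2\le Ct$ with probability at least $1-2e^{-t}$. On $\mathcal A_f$, the Cauchy--Schwarz inequality then gives $|v^TZ_f|\le C\nu_*\sqrt t$. Also $|v^T\mu|\le C\sqrt m\le C\sqrt t$. This proves (a).

For (b), apply (a) with $t+|S|\log5$ in place of $t$ to each point of a $1/2$-net of the unit sphere of $\mathbb R^S$ with at most $5^{|S|}$ points. For (c), take a further union bound over the at most $(ep/q)^q$ sets $S$.
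\end{proof}

\end{document}
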